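\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\bA{\mathbb{A}}
\def\bC{\mathbb{C}}
\def\bF{\mathbb{F}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\Br{\mathrm{Br}}
\def\Cor{\mathrm{Cor}}
\def\Sel{\mathrm{Sel}}
\def\SL{\mathrm{SL}}
\def\inv{\mathrm{inv}}
\def\N{\mathrm{N}}

\begin{document}

\title[Most hyperelliptic curves lie in families violating the Hasse principle]{Most hyperelliptic curves lie in algebraic families violating the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


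\begin{abstract}
Colliot-Th\'el\`ene and Poonen, Dong Quan, and Huang and Liang constructed special algebraic families of curves all of whose members violate the Hasse principle. We show that for hyperelliptic curves of large genus, belonging to such a family is the rule. All but a proportion $O(2^{-g/5})$ of the locally solvable hyperelliptic curves of genus $g$ over $\bQ$ lie in an algebraic family that dominates the moduli space of hyperelliptic curves and consists entirely of counterexamples to the Hasse principle. A single Brauer class of order two explains all the counterexamples in the family. Over every number field and in every genus $g \ge 1$, a positive proportion of the locally solvable curves lie in such a family whose members have no zero-cycle of odd degree.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our goal is the following theorem.

\begin{theorem}[Theorem \ref{thm-final}]
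\label{thm-main}
Fix an odd integer $D \ge 1$, and order the locally solvable hyperelliptic curves of genus $g$ over $\bQ$ by height. Outside a set of upper density $O_D(2^{-g/5})$, each of these curves is a member of an algebraic family $\cC_t$ of maximal variation with the following property. For every rational value of $t$, the curve $\cC_t$ is a counterexample to the Hasse principle explained by the Brauer--Manin obstruction, and has no point over any number field of odd degree at most $D$.
\end{theorem}

We explain the terms. Let $k$ be a number field, let $g \ge 1$, and put $n = 2g+2$. A separable binary form $f = f_0x^n + \cdots + f_nz^n$ over $k$ defines the smooth projective curve
\[
\cC_f : y^2 = f(x,z)
\]
of genus $g$. It is \textit{locally solvable} if it has a point over every completion of $k$. Over $\bQ$ we count integral forms by their height $\max |f_i|$.

An \textit{algebraic family} is given by a binary form $F_t$ of degree $n$ with coefficients in $k(t_1, \ldots, t_N)$ that is defined and separable at every $t \in (\bP^1)^N(k)$. Its \textit{members} are the curves $\cC_t = \cC_{F_t}$ for these $t$. It has \textit{maximal variation} if $t \mapsto F_t$ is dominant onto the space of binary forms of degree $n$. The family then dominates the moduli space of hyperelliptic curves. Its restriction to a general line through any point of $k^N$ is a non-isotrivial one-parameter algebraic family in the sense of \cite{poonen}.

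Two lines of earlier work lead to Theorem \ref{thm-main}. The first is the construction of particular families. Colliot-Th\'el\`ene and Poonen \cite{ctp} proved that there are non-isotrivial algebraic families of genus one curves violating the Hasse principle, and Poonen \cite{poonen} wrote one down. Dong Quan \cite{dq}, building on Coray and Manoil \cite{cm}, found one-parameter families over $\bQ$ for $g > 5$ with $4 \nmid g$. Huang and Liang \cite{hl} found one-parameter families over number fields for $g \equiv 1 \pmod 4$.

The second line is statistical. Bhargava \cite{bhargava} proved that most hyperelliptic curves of large genus over $\bQ$ have no rational point, and Bhargava, Gross and Wang \cite{bgw} extended this to points of bounded odd degree. These results concern one curve at a time. Theorem \ref{thm-main} says that for most curves the failure of the Hasse principle persists along an entire family, moving in all directions of the moduli space.

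We borrow two abbreviations from \cite{dq}. A curve \textit{satisfies HP1} if it is locally solvable and has empty Brauer--Manin set, and it \textit{satisfies HP2} if it has no zero-cycle of odd degree. Let $D$ be a positive odd integer or $\infty$. An algebraic family over $k$ \textit{satisfies HP1 up to degree $D$} if, for every extension $k'/k$ of odd degree at most $D$ and every $t \in (\bP^1)^N(k')$, the form $F_t$ is defined and separable and $\cC_t$ satisfies HP1 over $k'$. The members of such a family have no points over these fields $k'$. When $D = \infty$ they therefore satisfy HP2. Our second result holds in every genus.

\begin{theorem}
\label{thm-second}
Let $k$ be a number field and let $g \ge 1$. A positive proportion of the locally solvable hyperelliptic curves of genus $g$ over $k$, ordered by height as in \cite{bsw}, are members of algebraic families of maximal variation that satisfy HP1 up to degree $\infty$.
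\end{theorem}

In particular, algebraic families whose members satisfy HP1 and HP2 exist in all the genera left open in \cite{dq}.

The proofs have two parts. Let $L = k[x]/(f(x,1))$, and let $\theta$ be the class of $x$. Creutz and Viray \cite{cv} attached to each $\delta \in L^\times$ of square norm the Brauer class $\cA_\delta = \Cor(\delta, x-\theta)$ on $\cC_f$. Creutz and Srivastava \cite{cs} used these classes to compute obstructions on large samples of curves. In general an obstruction may need many classes at once; see \cite{berg}. Our deformation argument carries along only one class, so the first part shows that one is usually enough.

\begin{theorem}
\label{thm-third}
Outside a set of upper density $O(2^{-g/5})$, every locally solvable hyperelliptic curve $\cC_f$ of genus $g$ over $\bQ$ has a class $\cA_\delta \in \Br(\cC_f)[2]$ to which no adelic point is orthogonal.
\end{theorem}

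By duality, such a class exists exactly when a certain enlargement of the fake $2$-Selmer set is empty. We bound this enlargement with the orbit counts of \cite{bhargava, bgw}. As in \cite{bhargava} and \cite{ps-odd}, the saving comes from the small size of the image of the curve at the prime $2$.

In the second part we rewrite $\cA_\delta$ as the pull-back of a class on the $x$-line whose ramification locus is disjoint from the roots of $f$. Keeping this class fixed, we let $f$ move in a finite cover of the space of all forms. We then choose the parameters so that they stay near their initial values at finitely many places, a device taken from \cite{ctp, poonen}. At the remaining places, either the class is trivial or the parameters avoid a bad locus of codimension two.

\section{Azumaya algebras on certain hyperelliptic curves}
\label{sec-azumaya}

This section constructs the Brauer classes and computes their local invariants. Throughout, $k$ is a number field and $n = 2g+2 \ge 4$. We write $F(x)$ for $F(x,1)$, and we regard local invariants of classes killed by $2$ as elements of $\bZ/2$. We use the following standard facts.

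\begin{lemma}[{see \cite[Chapters 1 and 3]{cts}}]
\label{lem-residues}
Let $X$ be a smooth projective integral curve over a field $K$ of characteristic zero.
\begin{itemize}
\item[(i)] A class in $\Br(K(X))$ lies in $\Br(X)$ if and only if all its residues vanish. Moreover $\Br(\bP^1_K) = \Br(K)$.
\item[(ii)] Under pull-back by a finite map of curves, a residue is restricted to the larger residue field and multiplied by the ramification index.
\item[(iii)] Residues commute with corestriction.
\end{itemize}
\end{lemma}

Consider a couple $(h,a)$ satisfying the following condition.
\begin{itemize}
\item[(A1)] $h \in k[x]$ is monic and separable of degree $n$, and $a$ is a unit of $E = k[x]/(h)$ whose norm to $k$ is a square.
\end{itemize}
Let $\rho \in E$ be the class of $x$, and let $\rho_i, a_i$ $(1 \le i \le n)$ be the conjugates of $\rho, a$. Put
\[
\cB = \Cor_{E(x)/k(x)}(a, x-\rho) \in \Br(k(x))[2].
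\]
The residue of $\cB$ at infinity is $\N(a)$, which is trivial. So $\cB$ is ramified only along $h = 0$, with residue $a$. For a binary form $F$ of degree $n$ over a field $K \supseteq k$, we consider the condition
\begin{itemize}
\item[(A2)] $F(\rho) = aw^2$ for some $w \in E \otimes_k K$.
\end{itemize}

\begin{lemma}
\label{lem-azumaya}
If $F$ is separable and satisfies $(A2)$, then the pull-back of $\cB$ lies in $\Br(\cC_F)$.
\end{lemma}

\begin{proof}
Let $Q$ be a closed point of $\cC_F$ above a zero of $h$, and work in the corresponding factor of $E \otimes K$. If $w = 0$ in that factor, then $\cC_F \to \bP^1$ has ramification index $2$ at $Q$. Otherwise $a = (y(Q)/w)^2$ is a square in the residue field of $Q$. In both cases the residue at $Q$ vanishes.
\end{proof}

Now let $f$ be a separable form of degree $n$ over $k$ with $f_0 \ne 0$. Let $L = k[x]/(f)$, and let $\theta \in L$ be the class of $x$. For $\delta \in L^\times$ of square norm, put
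\[
\cA_\delta = \Cor_{L(x)/k(x)}(\delta, x - \theta).
\]

\begin{lemma}
\label{lem-exchange}
There is a couple $(h,a)$ satisfying $(A1)$, with $a = f(\rho)$, such that the pull-backs of $\cA_\delta$ and $\cB$ to $\cC_f$ differ by an element of $\Br(k)[2]$. In particular $\cA_\delta \in \Br(\cC_f)$.
\end{lemma}

\begin{proof}
Write $\delta = d(\theta)$ with $\deg d < n$. For all but finitely many $c \in k$, the polynomial $h_1 = d + cf$ is separable of degree $n$. It is prime to $f$ because $\delta$ is a unit. Let $h$ be its monic multiple and let $a = f(\rho)$. Since $n$ is even,
\[
\N(a) = f_0^n \, \N(h(\theta)) = c^{-n}\, \N(\delta)
\]
is a square. So $(A1)$ holds.

The quaternion algebra $(f(x), h_1(x))$ has residue $\delta$ along $f = 0$ and residue $a$ along $h = 0$. It has no residue at infinity, since both degrees are even. Hence $\cA_\delta + \cB + (f,h_1)$ is unramified on $\bP^1$, and so it is constant. Finally $(f,h_1)$ splits on $\cC_f$, where $f$ is a square.
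\end{proof}

Let $v$ be a place of $k$ and let $K/k_v$ be finite. We always extend $|\cdot|_v$ to $K$ without renormalizing. For $p = (x,z) \in K^2$ with $h(x,z) \ne 0$, put
\[
e(p) = \sum_j \inv_{E_j}(a, x - \rho z),
\]
where $E_j$ runs over the factors of $E \otimes_k K$. Since $\N(a)$ is a square, $e(p)$ is unchanged when $p$ is scaled. It is the invariant of $\cB$ at $(x:z)$.

The invariant of an Azumaya algebra is locally constant on the $K$-points of a smooth curve. So it suffices to compute it at points with $F(p)h(p) \ne 0$. The next two lemmas do this at the bad places and at the good places.

\begin{lemma}
\label{lem-near}
Assume $(A1)$, with $a = f(\rho)$, and assume $\cC_f(k_v) \ne \emptyset$. There is $\eta > 0$ with the following property. Let $K \ne \bC$ be any finite extension of $k_v$, and let $F$ be a form over $K$ satisfying $(A2)$ whose coefficients are within $\eta$ of those of $f$. Then $F$ is separable, $\cC_F(K) \ne \emptyset$, and every invariant taken by $\cB$ on $\cC_F(K)$ is also taken on $\cC_f(K)$.
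\end{lemma}

\begin{proof}
An element $1+u$ of a finite extension of $k_v$ is a square if $|u|_v < |4|_v$ when $v$ is finite, and if $|u|_v < 1$ when $v$ is infinite. All the estimates below are likewise independent of $K$.

For small $\eta$ the discriminant of $F$ is nonzero. Fix $p_0 \in k_v^2$ such that $f(p_0)$ is a nonzero square. For small $\eta$ the ratio $F(p_0)/f(p_0)$ is a square, and so $\cC_F(K) \ne \emptyset$.

Let $p \in K^2$ be such that $F(p)$ is a nonzero square and $h(p) \ne 0$. After scaling, $p = p(\tau)$ with $|\tau|_v \le 1$, where $p(X)$ is either $(X,1)$ or $(1,X)$. Put $\psi(X) = f(p(X))$, and let $\ell_i(X)$ be the value of $x - \rho_i z$ at $p(X)$. The polynomial $\psi$ is prime to $\psi'$ and to each $\ell_i$. By the corresponding B\'ezout identities, there is $c > 0$, depending only on $f$, $h$ and $v$, such that one of the following cases occurs.

$\star$ \textit{Case 1. $|\psi(\tau)|_v \ge c$.}

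For small $\eta$ the ratio $F(p)/f(p)$ is a square. So $p$ also lies under a point of $\cC_f(K)$.

$\star$ \textit{Case 2. $|\psi'(\tau)|_v \ge c$ and $|\ell_i(\tau)|_v \ge c$ for all $i$.}

We have $\psi(\tau) - F(p) = O(\eta)$. For small $\eta$, Newton's method gives $\tau' \in K$ with $\psi(\tau') = F(p)$ and $\tau' - \tau = O(\eta)$. Then $p' = p(\tau')$ lies under a point of $\cC_f(K)$, and $\ell_i(\tau')/\ell_i(\tau) = 1 + O(\eta)$ for all $i$. So the values of $x - \rho z$ at $p$ and $p'$ differ by a square in $E \otimes K$, and $e(p) = e(p')$.
\end{proof}

\begin{lemma}
\label{lem-good}
Assume $(A1)$. Let $v$ be a finite place whose residue field has odd cardinality greater than $n^2$. Suppose that $h$ is $v$-integral with unit discriminant, and that $a$ is a unit above $v$. Let $K/k_v$ be finite with ring of integers $\cO$. Let $F$ be a separable form over $\cO$ satisfying $(A2)$, whose reduction $\bar F$ has the following properties.
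\begin{itemize}
\item[(B1)] $\bar F$ is not the square of a form over the algebraic closure of the residue field.
\item[(B2)] No root of $\bar h$ is a common zero of $\bar F(x)$ and $\bar F'(x)$.
\end{itemize}
Then $\cC_F(K) \ne \emptyset$, and $\cB$ has invariant $0$ at every point of $\cC_F(K)$.
\end{lemma}

\begin{proof}
Let $\bF_q$ be the residue field of $K$ and let $\chi$ be its quadratic character. By $(B1)$ and Weil's bound \cite[Theorem 5.41]{ln},
\[
\Bigl| \sum_{x \in \bF_q} \chi(\bar F(x)) \Bigr| \le (n-1)\sqrt q < q - n .
\]
Since $\bar F(x)$ has at most $n$ zeros, it takes a nonzero square value. Hensel's lemma then gives a point of $\cC_F(K)$.

Let $p = (x,z) \in \cO^2$ be primitive, with $F(p)$ a nonzero square and $h(p) \ne 0$. The symbol of two units is trivial. If $z$ is not a unit, then $x - \rho z$ is a unit, and so $e(p) = 0$. We may therefore take $z = 1$.

Only a factor $E_j$ in which $x - \rho$ has odd valuation can contribute to $e(p)$. In such a factor $\rho$ reduces to an element of $\bF_q$, so $E_j = K$. There $w$ is integral, and
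\[
F(x) = aw^2 + (x-\rho)u, \qquad u \in \cO, \quad \bar u = \bar F'(\bar\rho).
\]
We claim that the first summand has strictly smaller valuation than the second. This is clear if $w$ is a unit. If not, then $u$ is a unit by $(B2)$. The second summand then has odd valuation, while the first is zero or has even valuation. The claim follows because $F(x)$ has even valuation.

Thus $F(x)/(aw^2)$ is a unit congruent to $1$. So $a$ is a square in $E_j$, and this factor contributes nothing.
\end{proof}

\section{Hyperelliptic curves obstructed by a single class}
\label{sec-criterion}

We now determine when one of the classes $\cA_\delta$ gives an obstruction by itself. Let $f$ be separable with $f_0 \ne 0$, assume that $\cC_f$ is locally solvable, and let $D$ be a positive odd integer or $\infty$. We say that $f$ is \textit{$D$-obstructed} if there are $\delta \in L^\times$ of square norm and elements $\varepsilon_v \in \bZ/2$, almost all zero, satisfying the following conditions.
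\begin{itemize}
\item[(C1)] For every place $v$, every finite extension $K/k_v$ of degree at most $D$ and every $P \in \cC_f(K)$, we have $\inv_K \cA_\delta(P) = [K:k_v]\,\varepsilon_v$.
\item[(C2)] $\sum_v \varepsilon_v = 1$.
\end{itemize}
For $D = 1$ this says exactly that no adelic point is orthogonal to $\cA_\delta$. Adding an element of $\Br(k)[2]$ to $\cA_\delta$ changes the $\varepsilon_v$ but preserves both conditions.

Put $L_v = L \otimes_k k_v$ and $H_v = L_v^\times/L_v^{\times 2}$. Let $\langle\ ,\ \rangle_v$ be the sum of the Hilbert symbols of the factors of $L_v$, with values in $\bZ/2$. For finite $v$, let $H_v^0 \subseteq H_v$ be the image of the units. Let $H$ be the restricted product of the $H_v$ with respect to the $H_v^0$.

\begin{lemma}[{Poitou--Tate duality for $\mu_2$, \cite[Chapter I, \S4]{milne}}]
\label{lem-pt}
The pairing $\sum_v \langle\ ,\ \rangle_v$ identifies $H$ with its Pontryagin dual. The group $\Lambda = L^\times/L^{\times 2}$ is a discrete subgroup of $H$ and is its own annihilator.
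\end{lemma}

Call a closed point $Q$ of $\cC_f \otimes k_v$ \textit{ordinary} if $y$ and $z$ are nonzero at $Q$. For such a point put
\[
\mu(Q) = \N_{L_v \otimes k_v(Q)/L_v}\bigl(x(Q) - \theta\bigr) \in H_v .
\]
Up to sign, this is the characteristic polynomial of $x(Q)$ evaluated at $\theta$. The projection formula gives
\begin{equation}
\label{eq-eval}
\inv_{k_v(Q)} \cA_\delta(Q) = \langle \delta, \mu(Q) \rangle_v .
\end{equation}
For each $v$ fix an ordinary point $P_v \in \cC_f(k_v)$. Let $U_v \subseteq H_v$ be the subgroup generated by $k_v^\times$ and by the elements $\mu(Q)\mu(P_v)^{\deg Q}$, where $Q$ is ordinary of degree at most $D$. Define
\[
\mathcal{S}_D(f) = \bigl\{ \alpha \in L^\times/k^\times L^{\times 2} : \alpha \in \mu(P_v)U_v \text{ for all } v \bigr\}.
\]
For $D = 1$, this is the fake $2$-Selmer set of $\cC_f$ with each local condition replaced by its affine span over $\bF_2$.

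\begin{theorem}
\label{thm-criterion}
The form $f$ is $D$-obstructed if and only if $\mathcal{S}_D(f)$ is empty.
\end{theorem}

\begin{proof}
Suppose that $\delta$ satisfies $(C1)$ and $(C2)$. It pairs trivially with $k_v^\times$ because its norm is a square, and hence with all of $U_v$ by \eqref{eq-eval}. An element $\alpha \in \mathcal{S}_D(f)$ would give $\sum_v \langle \delta, \alpha \rangle_v = \sum_v \varepsilon_v = 1$, contrary to reciprocity. For the converse, assume that $\mathcal{S}_D(f)$ is empty.

$\bullet$ \textit{Step 1. For almost all $v$, every $\mu(Q)$ lies in $k_v^\times H_v^0$.}

Let $T$ be a finite set of places, containing those above $2$ and $\infty$, outside which $f$ is integral with unit leading coefficient and unit discriminant. Let $v \notin T$. If $x(Q)$ is not integral, then $x(Q) - \theta$ is $x(Q)$ times a unit.

If $x(Q)$ is integral, then it is congruent to at most one root of $f$, and such a root lies in $k_v(Q)$. Since $f(x(Q))$ is a square, $x(Q) - \theta$ has even valuation in every factor of $L_v \otimes k_v(Q)$. Taking norms proves the assertion in both cases.

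We may therefore choose $m = (m_v) \in H$ with $m_v \in k_v^\times \mu(P_v)$ for all $v$. Let $U = H \cap \prod_v U_v$.

$\bullet$ \textit{Step 2. The subgroup $\Lambda U$ is closed in $H$.}

By Step 1, $U$ is the product of the image of the ideles of $k$ and the compact group
\[
\prod_{v \in T} U_v \times \prod_{v \notin T} (U_v \cap H_v^0).
\]
The idele class group of $k$ is compact modulo squares. So $\Lambda U$ is the product of the closed subgroup $\Lambda$ and a compact set, and it is closed.

$\bullet$ \textit{Step 3. Construction of $\delta$.}

Since $\mathcal{S}_D(f)$ is empty, $m \notin \Lambda U$. By Step 2 and Lemma \ref{lem-pt}, there is $\delta \in \Lambda$ that annihilates $U$ and pairs nontrivially with $m$. As $\delta$ annihilates every $k_v^\times$, its norm is a square at every place, and hence a square.

Put $\varepsilon_v = \langle \delta, m_v \rangle_v = \langle \delta, \mu(P_v) \rangle_v$. Then $(C2)$ holds. By \eqref{eq-eval}, the invariant at an ordinary point $Q$ of degree at most $D$ is $(\deg Q)\varepsilon_v$. Extending the field multiplies the invariant by the degree of the extension. This gives $(C1)$ at all but finitely many points of $\cC_f(K)$, and so at all of them by continuity.
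\end{proof}

\begin{example}
\label{ex-dq}
The curves in \cite{dq} have the shape $f = cG^2 + q_1q_2$, where $c$ is a constant and $q_1, q_2$ are quadratic. The algebra that obstructs them is $(c, q_1(x))$, up to a constant. Comparing residues as in Lemma \ref{lem-exchange} shows that this is $\cA_\delta$ for $\delta = q_1(\theta)$, again up to a constant. So these forms are $1$-obstructed.
\end{example}

\section{Density of the obstructed forms}
\label{sec-density}

Here we show that $\mathcal{S}_D(f)$ is usually empty. We first recall what we need from \cite{bgw}, using the numbering of the arXiv version.

Let $J$ be the Jacobian of $\cC_f$, let $J^1 = \mathrm{Pic}^1_{\cC_f}$, and let $\Sel_2(J^1)$ be the set of locally solvable two-covers of $J^1$. The group $G = \SL_n/\mu_2$ acts on pairs $(A,B)$ of symmetric $n \times n$ matrices and preserves the form $(-1)^{n/2}\det(Ax - Bz)$. A pair is \textit{soluble} over $K$ if $A$ and $B$ have a common isotropic subspace of dimension $g$ over $K$.

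\begin{theorem}[{\cite[Corollary 20, Theorem 14, \S\S6 and 8]{bgw}}]
\label{thm-orbits}
Let $f$ be a separable form with $f_0 \neq 0$ over a field $K$ of characteristic zero.
\begin{itemize}
\item[(i)] The $G(K)$-orbits with invariant form $f$ map onto the classes in $L^\times/K^\times L^{\times 2}$ of norm $f_0$ modulo squares. There are at most two orbits above a class, and they differ by a matrix of determinant $-1$.
\item[(ii)] If $\cC_f(K) \ne \emptyset$, the soluble orbits correspond to the elements of $J^1(K)/2J(K)$. The orbit attached to a divisor lies above the image of that divisor under the map $x - \theta$.
\item[(iii)] If $K$ is a number field and $\cC_f$ is locally solvable, the orbits that are soluble at every place correspond to the elements of $\Sel_2(J^1)$.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{cor-selmer}
Above every $\alpha \in \mathcal{S}_D(f)$ there is a $G(k)$-orbit that is soluble at every place. In particular, if $\Sel_2(J^1)$ is empty, then $f$ is $\infty$-obstructed.
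\end{corollary}

\begin{proof}
At each place $v$, the class $\alpha$ is the image under $\mu$ of a divisor of odd degree, modulo $k_v^\times$. The image of a fibre of $\cC_f \to \bP^1$ is a square, so the divisor can be taken of degree one.

The norm of $\mu(Q)$ is $f_0^{\deg Q}$ modulo squares. Hence $\N(\alpha)/f_0$ is a square at every place, and so it is a square. Part (i) of Theorem \ref{thm-orbits} gives an orbit above $\alpha$, and parts (i) and (ii) show that it is soluble at every place. The last assertion follows from part (iii) and Theorem \ref{thm-criterion}.
\end{proof}

For a separable form $f$ over $\bZ_2$ with $f_0 \ne 0$, write $L_f = \bQ_2[x]/(f)$. By Krasner's lemma, the algebras of sufficiently close forms are canonically isomorphic. So it makes sense for a subset of $L_f^\times/\bQ_2^\times L_f^{\times 2}$ to depend locally constantly on $f$.

The next statement is the sieve bound of \cite[\S\S10--12]{bgw}, which rests on the orbit count of \cite{bhargava}, with a local condition imposed at $2$. It is not a numbered theorem there, so Subsection \ref{app-count} explains how to read it off.

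\begin{theorem}[Bhargava; Bhargava--Gross--Wang]
\label{thm-count}
Suppose given subsets $\Omega_f \subseteq L_f^\times/\bQ_2^\times L_f^{\times 2}$, depending locally constantly on $f$, each with at most $M$ elements. Consider the locally solvable integral forms $f$ having a $G(\bQ)$-orbit that is soluble at every place and whose class at $2$ lies in $\Omega_f$. Their upper density among all locally solvable forms is at most $2^{2-g}M$.
\end{theorem}

Let $D$ be finite. For a nonzero form $f$ over $\bZ_2$, let $\tilde f$ be the reduction modulo $2$ of the primitive form obtained by dividing $f$ by a power of $2$. Let $r(f)$ be the total degree, with multiplicities, of the irreducible factors of the binary form $\tilde f$ that have degree at most $D$.

\begin{lemma}
\label{lem-small}
There are subgroups $\Omega_f^\ast \subseteq L_f^\times/\bQ_2^\times L_f^{\times 2}$, depending locally constantly on $f$, that contain $\mu(Q)$ for every ordinary point $Q$ of degree at most $D$ and satisfy
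\[
\#\Omega_f^\ast \le 2^{8^{D+1}} \cdot 8^{r(f)} .
\]
\end{lemma}

\begin{proof}
Write $L_f = L' \times L''$, where $L'$ is the product of the factors in which $(\theta : 1)$ reduces to a point of $\bP^1_{\bF_2}$ of degree at most $D$. Then $\dim L' = r(f)$. A $2$-adic field of degree $d$ has $2^{d+2} \le 8^d$ square classes, so $L'$ has at most $8^{r(f)}$.

In each factor of $L''$, the element $\theta$ is integral and its reduction has degree greater than $D$. Hence $u(\theta)$ is a unit of $L''$ for every primitive $u \in \bZ_2[x]$ of degree at most $D$. Its square class depends only on $u$ modulo $8$. So these units give at most $8^{D+1}$ square classes.

Let $\Omega_f^\ast$ consist of the classes whose component in $L''$ lies in the group generated by these square classes and by $\bQ_2^\times$. The bound and the local constancy follow at once. Finally, $\mu(Q)$ is a scalar multiple of some $u(\theta)$ with $u$ primitive of degree $\deg Q$.
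\end{proof}

\begin{lemma}
\label{lem-tail}
Let $b$ be the number of irreducible binary forms over $\bF_2$ of degree at most $D$. For every integer $R \ge 0$, the integral forms with $r(f) > R$ have density at most $(R+D+1)^b\, 2^{-R}$.
\end{lemma}

\begin{proof}
The form $\tilde f$ is equidistributed among the nonzero forms of degree $n$ over $\bF_2$. If $r(f) > R$, then $\tilde f$ has a divisor of degree $d$, with $R < d \le R+D$, whose irreducible factors have degree at most $D$. There are at most $(R+D+1)^b$ such divisors. Each divides a proportion $(2^{n-d+1}-1)/(2^{n+1}-1) \le 2^{-d}$ of the nonzero forms.
\end{proof}

We come to the main result of this section. Its case $D = 1$ is Theorem \ref{thm-third}.

\begin{theorem}
\label{thm-density}
Fix an odd integer $D \ge 1$. Among the locally solvable integral forms of degree $2g+2$, those that are not $D$-obstructed have upper density $O_D(2^{-g/5})$.
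\end{theorem}

\begin{proof}
The forms with $f_0 = 0$ have density zero, and we discard them. Put $R = \lfloor g/4 \rfloor$. In every genus, more than $3/4$ of all forms are locally solvable; see \cite{ps-ct} and \cite[\S1]{bgw}. By Lemma \ref{lem-tail}, those with $r(f) > R$ have relative upper density at most $\frac43 (R+D+1)^b 2^{-R}$.

Put $\Omega_f = \Omega_f^\ast$ if $r(f) \le R$, and $\Omega_f = \emptyset$ otherwise. Suppose that $r(f) \le R$ and that $f$ is not $D$-obstructed. Theorem \ref{thm-criterion} gives $\alpha \in \mathcal{S}_D(f)$, and its class at $2$ lies in $\Omega_f$ by Lemma \ref{lem-small}. By Corollary \ref{cor-selmer} and Theorem \ref{thm-count}, such forms have relative upper density at most $2^{2-g} \cdot 2^{8^{D+1}} \cdot 8^R$.

The sum of the two bounds is $O_D(g^b\, 2^{-g/4})$, which is $O_D(2^{-g/5})$.
\end{proof}

\section{Algebraic families through an obstructed curve}
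\label{sec-families}

It remains to put each $D$-obstructed form in a family. We need two lemmas. The first is a construction of Gromov \cite{gromov} and Winkelmann \cite{winkelmann}, whose proof is recalled in Subsection \ref{app-shears}.

\begin{lemma}
\label{lem-shears}
Let $Z \subset \bA^N_k$ be closed of codimension at least two, and let $p_0 \in k^N$ lie outside $Z$. There is a dominant $k$-morphism $\Phi : \bA^N \to \bA^N \setminus Z$ with $\Phi(0) = p_0$.
\end{lemma}

Let $k(\xi)/k$ be a nontrivial Galois extension, where $\xi$ is an algebraic integer with minimal polynomial $\Pi$. Call a finite extension $K/k_v$ \textit{split} if $\Pi$ has a root in $K$. Put
\[
\varphi(t) = t/\Pi(t),
\]
so that $\varphi(0) = \varphi(\infty) = 0$.

\begin{lemma}
\label{lem-bounded}
There are constants $c_v$, equal to $1$ for almost all $v$, such that $|\varphi(t)|_v \le c_v$ for every non-split $K/k_v$ and every $t \in \bP^1(K)$.
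\end{lemma}

\begin{proof}
If $v$ is infinite, then $K = \bR$ and $\varphi$ is continuous on $\bP^1(\bR)$. Let $v$ be finite. If $|t|_v > 1$, then $|\varphi(t)|_v < 1$.

Suppose that $|t|_v \le 1$, and let $d_v \le 1$ be the least distance between two roots of $\Pi$. Since $K$ contains no root, Krasner's lemma shows that $t$ is at distance at least $d_v$ from each root. Hence $|\varphi(t)|_v \le d_v^{-\deg \Pi}$. Finally $d_v = 1$ for almost all $v$.
\end{proof}

\begin{theorem}
\label{thm-deform}
Let $k$ be a number field, let $D$ be a positive odd integer or $\infty$, and let $f$ be $D$-obstructed. There is an algebraic family $F_t$ of maximal variation, with $F_0 = f$, that satisfies HP1 up to degree $D$.
\end{theorem}

\begin{proof}
Choose $(h,a)$ as in Lemma \ref{lem-exchange}. After changing the $\varepsilon_v$, conditions $(C1)$ and $(C2)$ hold with $\cB$ in place of $\cA_\delta$. Put $N = n+1$.

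$\bullet$ \textit{Step 1. The forms satisfying $(A2)$.}

Regard $W = E \times k$ as an affine space of dimension $N$ over $k$. For $(w,s) \in W$, let $\Psi(w,s)$ be the unique form $F$ of degree $n$ that has $x^n$-coefficient $s$ and satisfies $F(\rho) = aw^2$. Then $\Psi(1,f_0) = f$.

Over $\bar k$, the values $F(\rho_1), \ldots, F(\rho_n)$ and the $x^n$-coefficient are linear coordinates on the space of forms. In these coordinates
\[
\Psi(w_1, \ldots, w_n, s) = (a_1w_1^2, \ldots, a_nw_n^2, s).
\]
So $\Psi$ is finite and surjective.

The forms that are squares over $\bar k$ make up a closed set of codimension $n/2 \ge 2$. The forms with $F(\rho_i) = F'(\rho_i) = 0$ for some $i$ make up a closed set of codimension $2$. Let $Z \subset W$ be the inverse image of their union. It has codimension at least two, and it does not contain $(1,f_0)$ because $f$ is separable.

Lemma \ref{lem-shears} gives a dominant morphism $\Phi : \bA^N \to W \setminus Z$ with $\Phi(0) = (1,f_0)$. Put $\Theta = \Psi \circ \Phi$.

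$\bullet$ \textit{Step 2. The family.}

Choose $k(\xi) \neq k$, Galois over $k$, containing all the $\rho_i$ and all the $\sqrt{a_i}$. Let $\varphi$ and $c_v$ be as in Lemma \ref{lem-bounded}. Choose a finite set $S$ of places, containing the infinite ones, such that every $v \notin S$ satisfies the following conditions.
\begin{itemize}
\item[(i)] $\varepsilon_v = 0$ and $c_v = 1$.
\item[(ii)] The hypotheses of Lemma \ref{lem-good} on $v$, $h$ and $a$ hold.
\item[(iii)] The polynomial map $\Theta$ has $v$-integral coefficients, and every value of its reduction over the algebraic closure of the residue field satisfies $(B1)$ and $(B2)$.
\end{itemize}
To arrange (iii), spread $\Theta$ out over a ring of $S$-integers. The locus where $(B1)$ or $(B2)$ fails is constructible and has empty generic fibre, so it lies over finitely many places.

Let $v_0 \notin S$ be a place that splits completely in $k(\xi)$. By strong approximation away from $v_0$, there is $\lambda \in k^\times$ that is integral outside $S \cup \{v_0\}$ and as small as we like at the places of $S$. Define
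\begin{equation}
\label{eq-family}
F_t = \Theta\bigl(\lambda\varphi(t_1), \ldots, \lambda\varphi(t_N)\bigr).
\end{equation}
Then $F_0 = f$, the map $t \mapsto F_t$ is dominant, and $F_t$ satisfies $(A2)$ wherever it is defined.

We take $\lambda$ so small that the following holds. For every $v \in S$, every non-split $K/k_v$ and every $t \in (\bP^1)^N(K)$, the form $F_t$ lies within the distance $\eta$ of $f$ given by Lemma \ref{lem-near}. This is possible by Lemma \ref{lem-bounded}. In particular, $F_t$ is then defined and separable.

$\bullet$ \textit{Step 3. Local points and local invariants.}

Let $K/k_v$ be finite of degree at most $D$, and let $t \in (\bP^1)^N(K)$ be such that $F_t$ is defined and separable. We claim that $\cC_t(K) \ne \emptyset$ and that
\begin{equation}
\label{eq-local}
\inv_K \cB(P) = [K:k_v]\,\varepsilon_v \qquad \text{for all } P \in \cC_t(K).
\end{equation}

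$\star$ \textit{Case 1. $K$ is split.}

Then $K$ contains all the $\rho_i$ and $\sqrt{a_i}$. By $(A2)$, the value $F_t(\rho_1)$ is a square in $K$, so $\cC_t(K) \ne \emptyset$. The class $\cB$ is zero over $K(x)$. Applying $(C1)$ to a point of $\cC_f(K)$ gives
\begin{equation}
\label{eq-split}
[K:k_v]\,\varepsilon_v = 0 \qquad \text{if $K$ is split and $[K:k_v] \le D$}.
\end{equation}
So both sides of \eqref{eq-local} vanish.

$\star$ \textit{Case 2. $K$ is not split and $v \in S$.}

The claim follows from Lemma \ref{lem-near} and $(C1)$.

$\star$ \textit{Case 3. $K$ is not split and $v \notin S$.}

Here $v \ne v_0$, so every $\lambda\varphi(t_i)$ is integral. By (ii) and (iii), Lemma \ref{lem-good} applies to $F_t$. The claim follows because $\varepsilon_v = 0$.

$\bullet$ \textit{Step 4. The family satisfies HP1 up to degree $D$.}

Let $k'/k$ have odd degree at most $D$, and let $t \in (\bP^1)^N(k')$. By $(C2)$ there is a place $v$ with $\varepsilon_v = 1$, and it lies in $S$. Some completion of $k'$ above $v$ has odd degree over $k_v$. This completion is not split, by \eqref{eq-split}. So $F_t$ is defined and separable by Step 2.

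Step 3 now applies at every place $v'$ of $k'$. Thus $\cC_t$ is locally solvable, and every adelic point $(P_{v'})$ satisfies
\[
\sum_{v'} \inv_{v'} \cB(P_{v'}) = \sum_v \sum_{v' \mid v} [k'_{v'} : k_v]\, \varepsilon_v = [k':k] \sum_v \varepsilon_v = 1 .
\]
Since $\cB \in \Br(\cC_t)$ by Lemma \ref{lem-azumaya}, the curve $\cC_t$ satisfies HP1 over $k'$.
\end{proof}

The following theorem contains Theorems \ref{thm-main} and \ref{thm-second}.

\begin{theorem}
\label{thm-final}
\leavevmode
\begin{itemize}
\item[(i)] Fix an odd integer $D \ge 1$. Outside a set of upper density $O_D(2^{-g/5})$, every locally solvable hyperelliptic curve of genus $g$ over $\bQ$ is a member of an algebraic family of maximal variation that satisfies HP1 up to degree $D$.
\item[(ii)] Let $k$ be a number field and let $g \ge 1$. Every locally solvable hyperelliptic curve of genus $g$ over $k$ with $\Sel_2(J^1) = \emptyset$ is a member of an algebraic family of maximal variation that satisfies HP1 up to degree $\infty$. These curves form a positive proportion of the locally solvable ones.
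\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Theorems \ref{thm-density} and \ref{thm-deform}. For part (ii), change coordinates so that $f_0 \ne 0$, and apply Corollary \ref{cor-selmer} and Theorem \ref{thm-deform}. That $\Sel_2(J^1)$ is empty for a positive proportion of the locally solvable curves is \cite[Theorem 5]{bgw} for $k = \bQ$, and \cite[Theorem 6]{bsw} for a general number field.
\end{proof}

\begin{remark}
By Example \ref{ex-dq} and Theorem \ref{thm-deform}, every member of the one-parameter families of \cite{dq} lies in a family of counterexamples of maximal variation.
\end{remark}

\begin{remark}
For fixed $g \ge 2$, one expects $100\%$ of the locally solvable hyperelliptic curves to violate the Hasse principle. We do not prove this: our proportion tends to $1$ only as $g$ grows. Nor do we show that every counterexample lies in an algebraic family of counterexamples. Condition $(A2)$ uses $n$ of the $n+1$ coefficients of $F$, so the construction does not cover a curve whose obstruction needs several classes.
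\end{remark}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem-shears}}
\label{app-shears}

Let $\bar Z$ be the closure of $Z$ in $\bP^N$. Its projection from $p_0$ to the hyperplane at infinity has dimension at most $N-2$. So there is a basis $u_1, \ldots, u_N$ of $k^N$ such that the projective line through $p_0$ with direction $u_i$ misses $\bar Z$ for each $i$.

The linear projection $\pi_i : \bA^N \to \bA^{N-1}$ along $u_i$ is then finite on $Z$. Hence $\pi_i(Z)$ is closed, and it does not contain $\pi_i(p_0)$. Choose a polynomial $q_i$ over $k$ that vanishes on $\pi_i(Z)$ and takes the value $1$ at $\pi_i(p_0)$. For each scalar $s$, the map
\[
\sigma_i^s(p) = p + s\, q_i(\pi_i(p))\, u_i
\]
is an automorphism of $\bA^N$ with inverse $\sigma_i^{-s}$. It fixes $Z$ pointwise, and so it preserves the complement of $Z$. Put
\[
\Phi(s_1, \ldots, s_N) = \sigma_N^{s_N} \circ \cdots \circ \sigma_1^{s_1}(p_0).
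\]
Then $\Phi$ avoids $Z$ and $\Phi(0) = p_0$. Its partial derivatives at $0$ are $u_1, \ldots, u_N$, so it is dominant. \qed

\subsection{Derivation of Theorem \ref{thm-count} from \cite{bgw}}
\label{app-count}

Replacing $f$ by $16f$ changes neither the curve, nor the algebra $L$, nor the conditions on $\alpha$. After this replacement, every orbit that is soluble at all places has an integral representative \cite[Theorem 15]{bgw}. We may also discard the forms whose Galois group is not $S_n$, since they have density zero. The remaining orbits are irreducible and have trivial stabilizer in $G(\bQ)$.

In \cite[\S\S10--12]{bgw}, rational orbits are counted by weighting the integral orbits with a product of local functions. Each local function is required to be locally constant outside a closed set of measure zero. The upper limit of the average number of orbits, over the locally solvable forms, is then at most
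\[
2 \prod_v \operatorname{Avg}_v \frac{\#\{\text{allowed $G(\bQ_v)$-orbits with invariant form } f\}}{\#J[2](\bQ_v)} .
\]
Here $2$ is the Tamagawa number of $G$, and $\operatorname{Avg}_v$ is the mean over the forms that are solvable at $v$. Allowing all soluble orbits gives the bound $2$ of \cite[Theorem 6]{bgw}. Allowing only those that come from effective divisors of a given degree gives \cite[Theorem 7]{bgw}.

For $v \ne 2$ we allow all soluble orbits. By Theorem \ref{thm-orbits}(ii), the local factor is
\[
\#\bigl(J(\bQ_v)/2J(\bQ_v)\bigr)\big/\#J[2](\bQ_v),
\]
which is $1$ at odd primes and $2^{-g}$ at infinity.

At $2$ we allow the soluble orbits whose class lies in $\Omega_f$. This multiplies the $2$-adic weight by a characteristic function that is locally constant wherever $f_0$ and the discriminant are nonzero, so the bound still applies. By Theorem \ref{thm-orbits}(i), at most $2M$ orbits are allowed. The average is therefore at most $2 \cdot 2^{-g} \cdot 2M = 2^{2-g}M$. This also bounds the upper density of the forms having at least one such orbit. \qed

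\end{document}
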